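# Finite LTL Synthesis with Assumptions and Quality Measures by a Single Value Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the synthesis of terminating programs from a quantitative finite-trace objective and an infinite-trace assumption on the environment. Camacho, Bienvenu, and McIlraith showed that, for conjunctions of safe and co-safe assumptions, a strategy that is optimal after every history can be built in double-exponential time. Their proof solves a Büchi game for each quality threshold and combines the resulting strategies. We give a short, self-contained proof that uses one automaton and one integer recurrence: the strategy that is greedy for this recurrence is optimal. The same proof covers all recurrence assumptions, including fairness. We also show that one convention in the original definition of optimality must be corrected for the theorem to hold.

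## 1 Introduction

Reactive synthesis, which goes back to Church (1957), asks for a program that meets a logical specification whatever inputs it receives. Pnueli and Rosner (1989) solved the problem for linear temporal logic (LTL). De Giacomo and Vardi (2015) solved it for the finite-trace variant LTL$_f$, which describes programs that terminate.

Camacho, Bienvenu, and McIlraith (2018), henceforth CBM, extended LTL$_f$ synthesis in two ways. The agent need only terminate if the environment fulfils an LTL assumption, and finite traces receive a quality between 0 and 1. A household robot, for instance, may wait for a door that is assumed to open eventually, and should then do as many chores as circumstances allow. The development in CBM culminates in their Theorem 11. It states that when the assumption is the conjunction of a safe and a co-safe formula, one can construct in double-exponential time a *strongly bgv-optimal* strategy, that is, one whose guaranteed quality is the best possible after every history.

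The proof in CBM builds a Büchi automaton for each quality threshold, solves the associated games, and runs their winning strategies in a product transducer. It then shows that switching among these strategies is safe. We replace all of these steps by one recurrence. The qualities are spread out on an integer scale, and the agent pays one unit for each step at which the assumption appears to be fulfilled. The payments stop a greedy agent from postponing termination forever. The wide spacing ensures that they never cost it a level of quality.

One correction is needed. CBM assign value 0 to a strategy that has no terminating continuation, whereas their proof treats this value as 1. With 0 the theorem is false. We prove it with 1, and we also show what survives with 0.

Section 2 fixes the definitions, and Section 3 describes the automaton. Section 4 contains the recurrence and the proof of the theorem, from which the results of CBM on bgv-optimal and winning strategies follow. Section 5 examines the convention, and Section 6 discusses related work. Three routine proofs are given at the end of the paper.

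## 2 Preliminaries

### 2.1 Temporal Logics

LTL formulae are built from variables, $\top$ and $\bot$ using $\neg,\wedge,\vee$, next ($\bigcirc$), until ($\mathsf U$) and release ($\mathsf R$), with the usual semantics on infinite traces. A formula with negation only on variables is *safe* if it has no $\mathsf U$, and *co-safe* if it has no $\mathsf R$.

The logic LTL$_f[\mathcal F]$ (Almagor, Boker, and Kupferman 2016) adds connectives $f:[0,1]^k\to[0,1]$ from a set $\mathcal F$. It gives each formula a value $[\![\pi,\psi]\!]_i\in[0,1]$ at each position $i$ of a nonempty finite trace $\pi$. Variables and constants have value 0 or 1, negation is $1-x$, conjunction is minimum, and each $f$ is applied to the values of its arguments. The value of $\bigcirc\psi$ is $[\![\pi,\psi]\!]_{i+1}$, or 0 at the last position, and

$$[\![\pi,\psi_1\,\mathsf U\,\psi_2]\!]_i=\max_{i\le j\le|\pi|}\ \min\big(\{[\![\pi,\psi_2]\!]_j\}\cup\{[\![\pi,\psi_1]\!]_k: i\le k<j\}\big).$$

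The operators $\vee$ and $\mathsf R$ are defined by duality, and we write $[\![\pi,\psi]\!]$ for $[\![\pi,\psi]\!]_1$. LTL$_f$ is the Boolean case $\mathcal F=\emptyset$. As in CBM, the cost of evaluating the connectives and comparing values is taken not to dominate the running time.

### 2.2 Constrained Synthesis and Optimal Strategies

A *specification* $\langle\mathcal X,\mathcal Y,\alpha,\varphi\rangle$ consists of disjoint sets of input and output variables, an LTL assumption $\alpha$, and an LTL$_f[\mathcal F]$ objective $\varphi$. In each step the environment picks $X\subseteq\mathcal X$ and the agent answers with $Y\subseteq\mathcal Y$, producing the letter $X\cup Y$.

A *strategy* is a map $\sigma:(2^{\mathcal X})^+\to2^{\mathcal Y\cup\{\mathsf{end}\}}$ that outputs $\mathsf{end}$ at most once on each infinite input sequence. Each input sequence induces an infinite trace. If $\mathsf{end}$ occurs at step $n$, the first $n$ letters, with $\mathsf{end}$ erased, form a *finite trace of* $\sigma$. A *history* of $\sigma$ is a finite, possibly empty, prefix of an induced trace in which $\mathsf{end}$ has not occurred.

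An *$\alpha$-strategy* is a strategy that ends whenever the induced infinite trace satisfies $\alpha$. For Boolean $\varphi$, it is *winning* if all its finite traces satisfy $\varphi$. The specification is *realizable* if a winning strategy exists.

**Definition 1.** The *best guaranteed value* $\mathsf{bgv}(\sigma)$ is the minimum of $[\![\pi',\varphi]\!]$ over the finite traces $\pi'$ of $\sigma$. For a history $\pi$ and an input $X$, the value $\mathsf{bgv}_{\pi,X}(\sigma)$ is the same minimum, restricted to traces that begin with $\pi\cdot(X\cup Y)$ for some $Y$. An empty minimum equals 1.

An $\alpha$-strategy $\sigma$ is *bgv-optimal* if $\mathsf{bgv}(\sigma)\ge\mathsf{bgv}(\tau)$ for every $\alpha$-strategy $\tau$. It is *strongly bgv-optimal* if $\mathsf{bgv}_{\pi,X}(\sigma)\ge\mathsf{bgv}_{\pi,X}(\tau)$ for every $\alpha$-strategy $\tau$, every common history $\pi$, and every $X$.

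CBM compare strategies only on histories that extend to finite traces of both. Comparing them on all common histories makes the requirement stronger.

## 3 An Automaton for the Specification

Let $\alpha=\alpha_s\wedge\alpha_c$, with $\alpha_s$ safe and $\alpha_c$ co-safe. We first note that $\alpha$ can be observed on finite prefixes.

**Lemma 1.** *One can compute an LTL$_f$ formula $\theta$ of size $O(|\alpha|)$ such that, on every infinite trace, the truth value of $\theta$ on all sufficiently long prefixes equals the truth value of $\alpha$ on the trace.*

Our main proof uses only the following consequence:

$$\alpha\text{ holds on a trace}\iff\text{infinitely many of its prefixes satisfy }\theta. \tag{1}$$

A single deterministic automaton can evaluate both $\varphi$ and $\theta$.

**Lemma 2.** *One can construct in double-exponential time a deterministic automaton $\mathcal A=\langle2^{\mathcal X\cup\mathcal Y},Q,\delta,q_0\rangle$, with labels $\mathsf{val}:Q\to[0,1]$ and $c:Q\to\{0,1\}$, such that the state $q$ reached on any nonempty finite trace $\pi$ has $\mathsf{val}(q)=[\![\pi,\varphi]\!]$ and $c(q)=[\![\pi,\theta]\!]$.*

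Call $q$ *charged* if $c(q)=1$. By (1), an infinite trace satisfies $\alpha$ exactly when its run visits charged states infinitely often.

## 4 Synthesis of Strongly Optimal Strategies

### 4.1 The Recurrence

List the set $\mathsf{val}(Q)\cup\{1\}$ as $b_0<\dots<b_m=1$, and let $K=|Q|+1$. Give a state $q$ with $\mathsf{val}(q)=b_i$ the *reward* $r(q)=Ki$. To convert an integer $j\in[0,Km]$ back into a quality, we round up:

$$\rho(j)=b_{\lceil j/K\rceil}.$$

The map $\rho$ is nondecreasing, and $\rho(r(q))=\mathsf{val}(q)$.

Start from $w_0(q)=Km$ for all $q$, and iterate

$$w_{k+1}(q)=\max\Big\{\,r(q),\ \ \min_X\max_Y\,w_k\big(\delta(q,X\cup Y)\big)-c(q)\Big\}. \tag{2}$$

The two terms correspond to ending now and to paying the charge and continuing. We have $w_1\le w_0$, and the right-hand side is monotone in $w_k$, so the sequence is nonincreasing. Its entries are nonnegative integers. It therefore reaches a fixed point $w$ within $|Q|Km$ rounds, and $r\le w\le w_k$ for all $k$.

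The *greedy strategy* $\sigma^*$ follows the run of $\mathcal A$ from $q_0$ and obeys two rules.

- In state $q$, on input $X$, output any $Y$ that maximizes $w(\delta(q,X\cup Y))$.
- If the state $p$ so entered has $w(p)=r(p)$, also output $\mathsf{end}$.

After ending, it outputs $\emptyset$ forever. With ties broken in any fixed way, this is a transducer with $|Q|+1$ states.

**Example 1.** Let $\mathcal X=\{x\}$, $\mathcal Y=\{y\}$, $\alpha=\Diamond x$ and $\varphi=\Diamond x\wedge\Diamond y$. A suitable automaton records the set of variables seen so far, and the states containing $x$ are charged. Here $K=5$, and only $\{x,y\}$ has a nonzero reward. The iteration gives $w=4$ at $\{x\}$ and $w=5$ elsewhere. So $\sigma^*$ waits for $x$ as long as necessary, and it supplies $y$ no later than the step in which $x$ arrives. Without the charge, $w$ would be constant, and a greedy agent could withhold $y$ forever.

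### 4.2 Correctness

We show that $\rho(w(q))$ is exactly the quality that can be guaranteed on entering $q$.

**Lemma 3.** *Suppose the greedy rules are followed from the moment a state $q$ is entered, starting with the test for ending at $q$. On any inputs, either the play ends at a state $p$ with $\mathsf{val}(p)\ge\rho(w(q))$, or it never ends and violates $\alpha$.*

*Proof.* If the play does not end at a state $p$, then $w(p)>r(p)$, so $w(p)$ equals the second term of (2). The next state $p'$ therefore satisfies

$$w(p')\ge w(p)+c(p).$$

Since $w\le Km$, a play that never ends visits charged states finitely often, and so violates $\alpha$. If the play ends at $p$, then $r(p)=w(p)\ge w(q)$. Applying $\rho$ gives $\mathsf{val}(p)\ge\rho(w(q))$. ∎

**Lemma 4.** *Let $\tau$ be an $\alpha$-strategy with history $\pi$, let $Y\subseteq\mathcal Y$ be its answer to the next input $X$, and let $q$ be the state reached on $\pi\cdot(X\cup Y)$. Then $\mathsf{bgv}_{\pi,X}(\tau)\le\rho(w(q))$.*

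*Proof.* Let $i=\lceil w(q)/K\rceil$. If $i=m$ there is nothing to prove, so assume $i<m$. The interval $(Ki,K(i+1)]$ contains more than $|Q|$ integers, so one of them, $g$, is not a value of $w$. Call a state $p$ *low* if $w(p)<g$. In particular, $q$ is low.

For low $p$, let $t(p)$ be the least $k$ with $w_k(p)<g$. Since $w_0=Km\ge g$, we have $t(p)\ge1$. By (2), there is an input $X_p$ such that every successor $p'=\delta(p,X_p\cup Y')$ satisfies

$$w_{t(p)-1}(p')<g+c(p).$$

This has two consequences.

- We have $w(p')\le g$. As $g$ is not a value of $w$, the state $p'$ is low.
- If $p$ is uncharged, then $t(p')<t(p)$.

From $q$ onward, let the environment play $X_p$ in each state $p$. The run stays low. Because $t$ cannot decrease forever, the run visits charged states infinitely often, so the trace satisfies $\alpha$. Hence $\tau$ ends, and it does so at a low state $p$, possibly $q$ itself. There $r(p)\le w(p)<g\le K(i+1)$, so $\mathsf{val}(p)\le b_i=\rho(w(q))$. ∎

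**Theorem 1.** *Let $\alpha$ be the conjunction of a safe and a co-safe formula. The greedy strategy $\sigma^*$ is strongly bgv-optimal, and its transducer can be constructed in double-exponential time. The same holds for every assumption given in the form (1) by an LTL$_f$ formula $\theta$.*

*Proof.* By Lemma 3, $\sigma^*$ is an $\alpha$-strategy. Take another $\alpha$-strategy $\tau$, a common history $\pi$, and an input $X$. Let $q$ and $q^*$ be the states entered by the answers of $\tau$ and $\sigma^*$ to $X$. The greedy choice gives $w(q)\le w(q^*)$, so by Lemmas 4 and 3,

$$\mathsf{bgv}_{\pi,X}(\tau)\le\rho(w(q))\le\rho(w(q^*))\le\mathsf{bgv}_{\pi,X}(\sigma^*).$$

Since $m\le|Q|$, the iteration takes time polynomial in the size of $\mathcal A$, and Lemma 2 gives the time bound. ∎

### 4.3 Optimal and Winning Strategies

The other synthesis procedures of CBM (their Theorems 9 and 10) are special cases. Define

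$$e(q)=\rho\Big(\min_X\max_Y w\big(\delta(q,X\cup Y)\big)\Big).$$

**Corollary 1.** *The strategy $\sigma^*$ is bgv-optimal, with $\mathsf{bgv}(\sigma^*)=e(q_0)$. For Boolean $\varphi$, the specification is realizable iff $e(q_0)=1$, and in that case $\sigma^*$ is winning.*

*Proof.* The empty trace $\varepsilon$ is a history of every strategy, and $\mathsf{bgv}(\sigma)=\min_X\mathsf{bgv}_{\varepsilon,X}(\sigma)$. Lemmas 3 and 4 give the first claim. For Boolean $\varphi$, an $\alpha$-strategy is winning iff its $\mathsf{bgv}$ is 1. ∎

**Remark 1.** CBM also describe the winning strategies as those of a deterministic Büchi game. Such a game can be read off $\mathcal A$. Make the uncharged states accepting. Redirect each letter containing $\mathsf{end}$ to a rejecting sink, unless the state it would have entered has value 1. In that case, send it to a new accepting state, which loops until a second $\mathsf{end}$ leads to the sink. By Lemma 1, $c$ is eventually constant on every run of $\mathcal A$. So a trace is accepted iff it ends exactly once with $\varphi$ true, or never ends and violates $\alpha$.

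**Remark 2.** For Boolean $\varphi$ and *arbitrary* LTL assumptions, CBM obtain 2EXP-completeness by a separate reduction to LTL (their Theorem 6). The tail translation of Li et al. (2019) shortens it. Let $\psi\mapsto\hat\psi$ commute with the Boolean connectives, send $\bigcirc\psi$ to $\neg\mathsf{end}\wedge\bigcirc\hat\psi$, and send $\psi_1\mathsf U\psi_2$ to $(\neg\mathsf{end}\wedge\hat\psi_1)\mathsf U\hat\psi_2$. If the first $\mathsf{end}$ is at step $n$, induction on $\psi$ shows that $\hat\psi$ holds at $i\le n$ iff $\psi$ holds at $i$ in the prefix of length $n$. Hence, after later occurrences of $\mathsf{end}$ are erased, the strategies realizing

$$(\Diamond\mathsf{end}\wedge\hat\varphi)\vee(\Box\neg\mathsf{end}\wedge\neg\alpha)$$

are exactly the winning ones. LTL synthesis is in 2EXP (Pnueli and Rosner 1989), and the case $\alpha=\top$ is 2EXP-hard (De Giacomo and Vardi 2015).

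## 5 Strategies Without Terminating Continuations

Write $\mathsf{bgv}^0$ for the variant of Definition 1 in which an empty minimum equals 0, as printed in CBM. The two lemmas in their appendix infer a guarantee of $b$ from the fact that every terminating continuation has value at least $b$. This inference is valid for $\mathsf{bgv}$ but not for $\mathsf{bgv}^0$, and no other argument can replace it.

**Proposition 1.** *There is a specification with a safe assumption that has no strongly $\mathsf{bgv}^0$-optimal strategy.*

*Proof.* Let $\mathcal X=\{x\}$ and $\alpha=\bigcirc x$, and let $\varphi$ be the average of $\top$ and $\bigcirc x$. A finite trace has value 1 if it has a second letter containing $x$, and value $1/2$ otherwise. Suppose that $\sigma$ is strongly $\mathsf{bgv}^0$-optimal, and fix a first input $X$.

Consider the $\alpha$-strategy that ends at step 2 if $x$ holds there, and otherwise never ends. It has $\mathsf{bgv}^0_{\varepsilon,X}=1$, so the same is true of $\sigma$. Thus $\sigma$ does not end at step 1, and its first letter $\pi$ is a history. Moreover, $\sigma$ never ends if the second input is $\emptyset$, so $\mathsf{bgv}^0_{\pi,\emptyset}(\sigma)=0$. But a strategy that produces $\pi$ and always ends at step 2 is an $\alpha$-strategy with $\mathsf{bgv}^0_{\pi,\emptyset}=1/2$, a contradiction.

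Each history used extends to a finite trace of both strategies being compared, so the argument applies to the definition exactly as CBM state it. ∎

The obstruction arises only where the agent never terminates. It does not affect Theorem 10 of CBM, which holds under either convention.

**Proposition 2.** *The strategy $\sigma^*$ maximizes $\mathsf{bgv}^0_{\pi,X}$ at every pair $(\pi,X)$ from which it has a terminating continuation. Moreover, a $\mathsf{bgv}^0$-optimal strategy can always be constructed in double-exponential time.*

## 6 Discussion and Concluding Remarks

The model, the notions of optimality, and the theorem reproved here are due to CBM. The Boolean case has since received simpler treatments. Aminof et al. (2023) handle safety and reachability assumptions by combining reachability and safety games. De Giacomo et al. (2026) solve obligation specifications through weak games, and Zhu et al. (2020) treat fairness assumptions. These works do not consider quality.

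On the quantitative side, the closest work is that of Cao et al. (2026). Their incremental max-observation synthesis is optimal after every history, for weighted sets of LTL$_f$ goals without an environment assumption. Their solution starts from one reachability game for each value. Weinhuber et al. (2026) compute all realizable sets of goals in one fixed point, also without such an assumption. Gluing together one strategy per value, as in CBM, is a general route to subgame optimality (see Bordais, Bouyer, and Le Roux 2023).

Our ingredients are familiar. Recurrence (2) is a value iteration of the kind used for min-cost reachability games (Brihaye et al. 2015). Counting visits to charged states up to $|Q|$ is the co-Büchi case of the small progress measures of Jurdziński (2000), and arguments that exploit an unused rank are standard for such measures. Lemma 1 rests on the informative prefixes of Kupferman and Vardi (2001). Lemma 2 is the usual passage from backward to forward determinism, applied to the subformula valuations of Almagor, Boker, and Kupferman (2016).

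What we add is to place the quality and the progress measure on one integer scale. A single function $w$ then determines the optimal values, the moves, and the time to stop. The proof needs no threshold automata, game-solving theorem, product of transducers, or argument about switching strategies. It also treats the safe and co-safe parts of the assumption alike. For that reason it extends unchanged to assumptions of the form (1), the recurrence class of Manna and Pnueli (1990), which includes $\Box\Diamond x$.

We have aimed at a short proof and make no claim about practical running time. It would be interesting to know whether vector-valued charges give an equally short proof of strong optimality for arbitrary LTL assumptions.

## Proofs

**Lemma 1.** *The truth value of $\alpha_s\wedge\alpha_c$ is the eventual truth value, on prefixes, of an LTL$_f$ formula $\theta$ of linear size.*

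*Proof.* For a co-safe formula $\gamma$, an infinite trace $\pi$, and a position $i$, we claim the following.

- If some finite prefix of $\pi$ satisfies $\gamma$ at $i$, then so does $\pi$.
- If $\pi$ satisfies $\gamma$ at $i$, then so do all its sufficiently long prefixes.

Both statements are immediate for constants and literals. Under either semantics, a formula headed by $\wedge$, $\vee$, $\bigcirc$ or $\mathsf U$ is true exactly when it has a witness, which consists of finitely many positions where its immediate subformulae are true. By induction, a witness transfers in both of the required directions. So the truth value of $\gamma$ on prefixes is eventually its truth value on $\pi$.

Pushing the negation in $\neg\alpha_s$ inward, using the infinite-trace dualities, gives an equivalent co-safe formula $\beta$. Take $\theta=\alpha_c\wedge\neg\beta$. ∎

**Lemma 2.** *A deterministic automaton that evaluates $\varphi$ and $\theta$ can be constructed in double-exponential time.*

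*Proof.* Let $N=|\varphi|+|\theta|$. The *profile* of a nonempty finite trace $z$ is the vector of values $[\![z,\psi]\!]$, where $\psi$ ranges over the subformulae of $\varphi$ and $\theta$. The empty trace has profile $\mathbf 0$.

If $z$ has profile $s$, the profile $s'$ of $az$ is a function $F_a(s)$ of $s$ and the letter $a$. Indeed, variables are read from $a$, connectives are applied to earlier coordinates of $s'$, and

$$s'(\bigcirc\psi)=s(\psi),\qquad s'(\psi_1\mathsf U\psi_2)=\max\big\{s'(\psi_2),\min\{s'(\psi_1),s(\psi_1\mathsf U\psi_2)\}\big\}.$$

The set $P$ of all profiles is thus computed by closing $\{\mathbf 0\}$ under the maps $F_a$.

By induction, a formula $\psi$ takes at most $2^{|\psi|}$ values. A connective takes at most the product of the numbers of values of its arguments, $\bigcirc$ adds at most the value 0, and $\mathsf U$ takes only values of its arguments. Hence $|P|\le2^{N^2}+1$.

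Let $Q$ be the set of maps $P\to P$, let $q_0$ be the identity, and put $\delta(q,a)=q\circ F_a$. The state reached on $a_1\cdots a_k$ is $F_{a_1}\circ\dots\circ F_{a_k}$, which sends $\mathbf 0$ to the profile of $a_1\cdots a_k$. Let $\mathsf{val}(q)$ and $c(q)$ be the $\varphi$- and $\theta$-coordinates of $q(\mathbf 0)$. There are $|P|^{|P|}=2^{2^{O(N^2)}}$ states and exponentially many letters, so the construction takes double-exponential time. ∎

**Proposition 2.** *The strategy $\sigma^*$ maximizes $\mathsf{bgv}^0_{\pi,X}$ wherever it has a terminating continuation, and a $\mathsf{bgv}^0$-optimal strategy can be constructed in double-exponential time.*

*Proof.* We always have $\mathsf{bgv}^0_{\pi,X}\le\mathsf{bgv}_{\pi,X}$, with equality when a terminating continuation exists. The first claim therefore follows from Theorem 1.

For the second claim, call a run $q_0q_1\cdots q_k$ with $k\ge1$ a *$b$-path* if $\mathsf{val}(q_k)\ge b$ and $e(q_j)\ge b$ for all $j<k$.

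Suppose an $\alpha$-strategy $\tau$ has $\mathsf{bgv}^0(\tau)=b>0$. Then it has a finite trace, and $\mathsf{bgv}_{\pi,X}(\tau)\ge b$ for every proper prefix $\pi$ of that trace and every $X$. By Lemma 4, the run on that trace is a $b$-path.

Conversely, take a $b$-path and a word that labels it. Play the outputs of this word as long as the inputs agree with it, and end at its last letter. At the first input that disagrees, switch to the greedy rules in the current state. By Lemma 3, this is an $\alpha$-strategy whose finite traces all have value at least $b$, and it has at least one finite trace.

It thus suffices to find, by graph search, a shortest $b_i$-path for the largest possible $i$. A $b_0$-path always exists, and the search takes time polynomial in the size of $\mathcal A$. ∎
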